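\documentclass[aps,pra,onecolumn,notitlepage,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathds{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Maximal growth of entanglement from arbitrary states\\ in dual-unitary circuits with weak noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dual-unitary circuits produce entanglement at the largest rate permitted by locality when they start from special ``solvable'' states. For other states, maximality has been proven under four restrictions: the one-site gates are Haar random, the entangling power exceeds a threshold, the R\'enyi index is at most two, and the state belongs to a specific family. Here we remove all four. For any dual-unitary gate with non-zero entangling power and arbitrarily weak one-site noise, we prove that all R\'enyi entropies, including the min-entropy, almost surely grow at the maximal rate from \emph{every} weakly entangled state. The averaged von Neumann entropy lags behind that of a solvable state by at most $2\log t+O(1)$, uniformly in the initial state. Without noise, we prove that the entanglement entropy of a pair-product state is convex in time in every homogeneous dual-unitary circuit, so that it either vanishes forever or grows linearly.
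\end{abstract}

\maketitle

\section{Introduction}

After a quench from a weakly entangled state, the entropy of a large subsystem usually grows linearly in time~\cite{calabrese,kim,nahum}. The slope, measured in units of the stationary entropy density, is the entanglement velocity. In a chaotic system without conservation laws this velocity is expected to be a property of the dynamics alone. Such independence of the initial state is built into the membrane picture of entanglement growth~\cite{nahum,membrane}, but it is hard to derive from a microscopic model.

Dual-unitary circuits~\cite{bkp,review}, whose gates are unitary in both the time and the space direction, allow a sharp version of the question. Starting from solvable states they attain the largest velocity compatible with their geometry, $v_{\rm E}=1$~\cite{kicked,piroli}, and no other brickwork circuit does so~\cite{zhouharrow}. One would like to know whether $v_{\rm E}=1$ for all other weakly entangled states as well.

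The strongest result we know of is due to Foligno and Bertini~\cite{fb}. They dressed a dual-unitary gate on qudits of dimension $d$ with independent Haar-random one-site unitaries. They proved that pair-product states then have maximal velocity, for R\'enyi indices $\alpha\le2$, if the entangling power $p$ of the gate exceeds
\begin{equation}
\bar p(d)=\frac{d^2-1}{d^2}\left(1-\frac{1}{\sqrt{2d+2}}\right).
\label{eq:threshold}
\end{equation}
Under a stronger condition they also covered certain matrix product states of small bond dimension. For qubits $\bar p\approx0.44$, out of a possible range $[0,2/3]$, and $\bar p(d)\to1$ for large $d$. On analytical and numerical grounds they suggested that any $p>0$ should suffice. The review~\cite{review} still reports the result with its threshold. Later work on related quantities for non-solvable states uses the special point $p=1-1/d^2$ or assumes the membrane picture~\cite{temporal,rtm}.

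Here we prove maximality for every $p>0$, and extend it in three further directions. The initial state is arbitrary, the R\'enyi index ranges over $[0,\infty]$, and the noise may be confined to an arbitrarily small neighbourhood of the identity. We also bound the averaged purity with the optimal power of time as prefactor. Finally, we prove a deterministic convexity property that yields linear growth in circuits with no noise at all.

Our method is to bound the operator norm of the averaged replica permutation in the Heisenberg picture, which treats all states at once. Dual unitarity controls its matrix elements in a basis of solvable states. We show that the noise makes this operator so simple that its norm exceeds its largest matrix element only by a subexponential factor. The main external inputs are the spectral gap of Haar-random circuits~\cite{bhh} and the detectability lemma~\cite{aalv,aav}. From Ref.~\cite{fb} we take the reduction to a triangular circuit and the idea of studying the second difference of the purity.

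Section~\ref{sec:setting} defines the circuits and Sec.~\ref{sec:growth} recalls the calculation for solvable states. Section~\ref{sec:main} contains the main results. After a reduction in Sec.~\ref{sec:bound}, we treat general R\'enyi entropies in Sec.~\ref{sec:proof1}, the purity in Sec.~\ref{sec:proof2}, and noiseless circuits in Sec.~\ref{sec:clean}. Section~\ref{sec:discussion} discusses what remains open. Two technical lemmas are proven in the appendices.

\section{Setting}
\label{sec:setting}

We consider a ring of $2L$ qudits of dimension $d\ge2$ and call the sites $(2j-1,2j)$ the $j$-th \emph{pair}. The evolution consists of layers $s=1,2,\ldots$ of two-site gates. Odd layers act on the bonds $(2j,2j+1)$ and even layers on the bonds $(2j-1,2j)$. The evolution operator $\mathbb U_t$ up to time $t$ contains $2t$ layers.

A unitary gate $U$ is \emph{dual-unitary} if the matrix $\tilde U$ defined by
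\begin{equation}
\bra{i,k}\tilde U\ket{j,l}=\bra{k,l}U\ket{i,j}
\end{equation}
is also unitary~\cite{bkp}. Equivalently, in the four-qudit state with amplitudes $\bra{k,l}U\ket{i,j}/d$, each of the adjacent couples of legs $(ij)$, $(kl)$, $(ik)$, $(jl)$ is maximally mixed.

We write $\tau$ for the trace normalised by $\tau(\id)=1$, and set $\langle X,Y\rangle=\tau(X^\dag Y)$ and $\|X\|_2^2=\langle X,X\rangle$. The operator norm is $\|X\|_\infty$. For a linear map on operators, $\|\cdot\|$ is the norm induced by $\|\cdot\|_2$. With $\tau_2$ the normalised partial trace over the second qudit, dual unitarity gives
\begin{equation}
\tau_2\big[U(a\otimes\id)U^\dag\big]=\tau(a)\,\id
\label{eq:du}
\end{equation}
for every one-site operator $a$. The letters $v,w$ run over the $d^2$ Weyl (generalised Pauli) matrices. These are unitary and orthonormal, include $\id$, and are closed under products and adjoints up to phases. We set $q=d^2-1$.

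\subsection{Entangling Power}

The entangling power $p\in[0,1]$ of a dual-unitary gate~\cite{rather} is normalised as in Ref.~\cite{fb}: in the four-qudit state above, the opposite legs $(il)$, and hence also $(jk)$, have purity $1-p+p/d^2$. Expanding their reduced state in Weyl matrices gives
\begin{equation}
1-p=\frac1q\sum_{v,w\ne\id}\big|\langle\id\otimes w,\,U(v\otimes\id)U^\dag\rangle\big|^2 .
\label{eq:p}
\end{equation}
By Eq.~\eqref{eq:du}, for $v\neq\id$ the operator $U(v\otimes\id)U^\dag$ has no component of the form $a\otimes\id$. Thus $p$ is its average weight on operators that are traceless on both sites. One has $p=0$ only for the SWAP gate, up to one-site unitaries. The four-qudit description shows that $U^\dag$, $\tilde U$ and the mirror image of $U$ are dual-unitary with the same $p$.

\subsection{Quantum Quench}

The initial state $\rho_0$ is an arbitrary density matrix unless stated otherwise. A special role is played by the pair-product states
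\begin{equation}
\ket{m_1}\otimes\ket{m_2}\otimes\cdots,\qquad
\ket m=\frac1{\sqrt d}\sum_{a,b}m_{ab}\ket{a,b},\qquad\tau(m^\dag m)=1 .
\label{eq:pair}
\end{equation}
These are solvable when all $m_j$ are unitary~\cite{piroli}. Letting each $m_j$ run over the Weyl matrices, we obtain an orthonormal basis of solvable states. We call it, and its tensor powers over replicas, the \emph{Bell basis}. We write $\|Y\|_{\max}$ for the largest modulus of a matrix element of $Y$ in this basis.

\section{Entanglement Growth}
\label{sec:growth}

Let $A$ consist of $L_A$ consecutive pairs, with
\begin{equation}
2t\le L_A\le L-L_A .
\label{eq:regime}
\end{equation}
Its reduced state $\rho_A(t)$ has R\'enyi entropies $S^{(\alpha)}_A(t)=(1-\alpha)^{-1}\log\tr[\rho_A(t)^\alpha]$. The cases $\alpha=0,1,\infty$ are understood as limits, and we drop the index when $\alpha=1$.

Adding or removing one qudit changes any R\'enyi entropy by at most $\log d$~\cite{vandam}. A gate across a boundary of $A$ therefore changes it by at most $2\log d$. Each of the two boundaries is crossed by $t$ gates, so
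\begin{equation}
S^{(\infty)}_A(t)\le S^{(\alpha)}_A(t)\le S^{(\alpha)}_A(0)+4t\log d .
\label{eq:upper}
\end{equation}
Our bounds will be uniform in $L$, $L_A$ and $\rho_0$. We may thus choose these for each $t$ in any way that respects Eq.~\eqref{eq:regime}, and define
\begin{equation}
v_{{\rm E},\alpha}=\lim_{t\to\infty}\frac{S^{(\alpha)}_A(t)}{4t\log d}.
\label{eq:velocity}
\end{equation}
The existence of the limit is part of what we prove. We call the initial states \emph{weakly entangled} if $S_A^{(\alpha)}(0)=o(t)$. This includes all matrix product states of fixed bond dimension.

For integer $n\ge2$, let $\pi_I$ permute cyclically $n$ replicas of the sites in $I$. Then
\begin{equation}
\tr[\rho_A(t)^n]=\tr\big[\rho_0^{\otimes n}\,\mathbb U_t^{\dag\otimes n}\pi_A\mathbb U_t^{\otimes n}\big].
\end{equation}
A replicated gate lying entirely inside or outside $A$ commutes with $\pi_A$. Hence only a triangle of gates below each boundary survives~\cite{fb}. The triangle $V_{[1,x]}$ based on the pairs $1,\dots,x$ consists of the gates of the layers $s=1,\dots,x-1$ that lie within the sites $s+1,\dots,2x-s$. The triangle $V_{[i,j]}$ on the pairs $i,\dots,j$ is defined in the same way. We introduce
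\begin{equation}
\hat O_{[i,j]}=d^{(n-1)(j-i+1)}\,V_{[i,j]}^{\dag\otimes n}\,\pi_{\le i+j-1}\,V_{[i,j]}^{\otimes n},
\label{eq:O}
\end{equation}
where the permutation acts on all sites to the left of the centre of the triangle. This operator equals $\pi$ to the left of pair $i$ and $\id$ to the right of pair $j$. We omit these outer factors when convenient. With $x=2t$ we obtain
\begin{equation}
\tr[\rho_A(t)^n]=d^{-2(n-1)x}\tr\big[\rho_0^{\otimes n}\,(\hat O'\otimes\pi\otimes\hat O\otimes\id)\big].
\label{eq:factor}
\end{equation}
Here $\hat O$ is the operator~\eqref{eq:O} on the $x$ pairs around the right boundary of $A$, and $\hat O'$ is its mirror counterpart at the left boundary. By Eq.~\eqref{eq:regime} they involve disjoint sets of sites and gates.

Acting with a triangle on a pair-product state defines a $d^x\times d^x$ matrix $C$ through
\begin{equation}
V_{[1,x]}\ket{m_1}\cdots\ket{m_x}=d^{-x/2}\sum_{\boldsymbol a,\boldsymbol b}\bra{\boldsymbol a}C\ket{\boldsymbol b}\,\ket{a_1,\dots,a_x,b_x,\dots,b_1}.
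\end{equation}
Drawing gates as squares and the $m_j$ as dots, with time running upwards, we have
\begin{equation}
\bra{\boldsymbol a}C\ket{\boldsymbol b}=
\begin{tikzpicture}[baseline=(current bounding box.center)]
\foreach \i in {0,...,4}{
\draw[thick] (\i-.25,.25)--(\i,0)--(\i+.25,.25);
\fill (\i,0) circle (1.8pt);}
\foreach \xx/\yy/\col in {0.5/0.5/cyan,1/1/cyan,1.5/1.5/cyan,3.5/0.5/orange,3/1/orange,2.5/1.5/orange,1.5/0.5/white,2.5/0.5/white,2/1/white,2/2/white}{
\draw[thick] (\xx-.25,\yy-.25)--(\xx+.25,\yy+.25) (\xx-.25,\yy+.25)--(\xx+.25,\yy-.25);
\draw[thick,fill=\col,rounded corners=2pt] (\xx-.13,\yy-.13) rectangle (\xx+.13,\yy+.13);}
\node at (-.5,.4) {$a_1$}; \node at (1.5,2.4) {$a_x$};
\node at (4.5,.4) {$b_1$}; \node at (2.5,2.4) {$b_x$};
\node at (.4,1.5) {$\Lambda$}; \node at (3.6,1.5) {$\Gamma$};
\end{tikzpicture}.
\end{equation}
Read from left to right, this is a circuit on $x$ qudits. Each $m_j$ acts on qudit $1$, and a gate $G$ of layer $s$ acts as $\tilde G$ on the qudits $(s,s+1)$. Separating the two edges gives, for $x\ge2$,
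\begin{equation}
C=m_1\,\Lambda\,M\,\Gamma\,m_x,\qquad
\Lambda=\tilde G^{\rm L}_1\cdots\tilde G^{\rm L}_{x-2},\qquad
\Gamma=\tilde G^{\rm R}_{x-2}\cdots\tilde G^{\rm R}_1,\qquad
M=C_{\rm in}\otimes\tilde G^{\rm top}.
\label{eq:C}
\end{equation}
Here $G_s^{\rm L}$ and $G_s^{\rm R}$ are the outermost gates of layer $s$, and $C_{\rm in}$ is the matrix of the triangle $[2,x-1]$. The triangles $[1,x-1]$ and $[2,x]$ have matrices $m_1\Lambda C_{\rm in}$ and $C_{\rm in}\Gamma m_x$, respectively.

The matrix element of $\hat O_{[1,x]}$ between pair-product states is
\begin{equation}
\tau\big[C_1C_2^\dag\cdots C_{2n-1}C_{2n}^\dag\big],
\label{eq:element}
\end{equation}
where $C_{2r-1}$ is built from the ket and $C_{2r}$ from the bra of replica $r$. For dual-unitary gates and solvable states every $C$ is unitary. Taking all $2n$ states equal recovers the known result $S^{(n)}_A(t)=4t\log d$~\cite{piroli}. Taking arbitrary Bell states gives
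\begin{equation}
\|\hat O_{[1,x]}\|_{\max}\le1 .
\label{eq:max}
\end{equation}
On its own this bound is of little use for other states, whose expansions in the Bell basis can have exponentially many terms.

\section{Entanglement Velocity from Arbitrary States}
\label{sec:main}

We fix a dual-unitary gate $U$ and place at each position of the circuit an independent copy of
\begin{equation}
G=(u_1\otimes u_2)\,U\,(u_3\otimes u_4),\qquad \boldsymbol u=(u_1,\dots,u_4)\in SU(d)^4 .
\label{eq:noise}
\end{equation}
We call the law $\nu$ of $\boldsymbol u$ \emph{admissible} if its support has non-empty interior. The Haar measure used in Refs.~\cite{scrambling,fb} is admissible, and so is the uniform measure on any small ball. The gates $\tilde G$ and $\tilde G^\dag$ and the mirror image of $G$ are again of the form~\eqref{eq:noise}, with an admissible law and the same $p$.

The initial state is chosen independently of the noise. We denote the noise average by $\E$, and define $\bar v_{{\rm E},\alpha}$ by using $\bar S_A^{(\alpha)}=\E S_A^{(\alpha)}$ in Eq.~\eqref{eq:velocity}. All constants below depend only on $U$, $\nu$ and $n$. Our main results are the following.

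\begin{property}
\label{prop:all}
Let $p>0$ and let $\nu$ be admissible. For each integer $n\ge2$ there is a constant $K_n$ such that, for all $t\ge1$ in the regime~\eqref{eq:regime} and all initial states,
\begin{equation}
\E\tr[\rho_A(t)^n]\le d^{-4(n-1)t}\,e^{K_nt/\log(2t)} .
\label{eq:moments}
\end{equation}
Consequently, for every $\alpha\in[0,\infty]$ and all weakly entangled initial states, $\bar v_{{\rm E},\alpha}=1$, and $v_{{\rm E},\alpha}=1$ almost surely.
\end{property}

\begin{property}
\label{prop:purity}
Under the same assumptions there is a constant $K$ such that, for all initial states,
\begin{equation}
\E\tr[\rho_A(t)^2]\le K\,t^2\,d^{-4t}.
\label{eq:purity}
\end{equation}
The power $t^2$ cannot be lowered.
\end{property}

We first derive the consequences of these bounds. Since $\|\rho_A\|_\infty^n\le\tr\rho_A^n$, Eq.~\eqref{eq:moments} and Markov's inequality give
\begin{equation}
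{\rm Prob}\big[S^{(\infty)}_A(t)\le(1-\epsilon)\,4t\log d\big]\le d^{-4t(n\epsilon-1)}\,e^{K_nt/\log(2t)}
\label{eq:tail}
\end{equation}
for every $\epsilon>0$. As $n$ is arbitrary, this probability decays faster than any exponential of $t$. Together with Eq.~\eqref{eq:upper}, this gives $\bar v_{{\rm E},\alpha}=1$ and, by the Borel--Cantelli lemma, $v_{{\rm E},\alpha}=1$ almost surely. For Property~\ref{prop:all} it therefore remains to prove Eq.~\eqref{eq:moments}. Likewise, Eq.~\eqref{eq:purity} and Jensen's inequality give
\begin{equation}
\bar S^{(\alpha)}_A(t)\ge4t\log d-2\log t-\log K,\qquad \alpha\le2 .
\label{eq:log}
\end{equation}

Neither the interaction nor the noise can simply be dropped. If $p=0$, a product state stays a product state. Without noise, the qubit gate ${\rm SWAP}\cdot e^{{\rm i}J\sigma^z\otimes\sigma^z}$ has $p>0$ for generic $J$, yet it never entangles $\ket{0\cdots0}$.

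Maximality under weak noise was also asserted in Ref.~\cite{fb}, as a consequence of the almost-sure statement for Haar noise. That step requires a separate argument, because the realisations in which infinitely many unitaries all lie in a small ball have Haar measure zero. The proof below applies to weak noise directly.

\subsection{Bound on the Averaged Moments}
\label{sec:bound}

Let $O_{[i,j]}=\E\hat O_{[i,j]}$. The two triangles in Eq.~\eqref{eq:factor} are independent, so for every $\rho_0$
\begin{equation}
\E\tr[\rho_A(t)^n]\le d^{-4(n-1)t}\,\|O_{[1,2t]}\|_\infty\,\|O'_{[1,2t]}\|_\infty ,
\label{eq:reduction}
\end{equation}
where the prime refers to the mirrored ensemble. That ensemble satisfies the same assumptions, so it suffices to bound $\|O_{[1,x]}\|_\infty$. We may take $x$ large, since the trivial bound $d^{(n-1)x}$ covers any finite range of $x$.

We place the pairs $1,\dots,x$ in an open chain with $x$ additional pairs on each side. None of the intervals used below reaches its ends. The averaged gate is the map $W(X)=\E[G^{\dag\otimes n}XG^{\otimes n}]$. Let $\W_s$ be the product of these maps over layer $s$. Then $\|\W_s\|\le1$ and
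\begin{equation}
O_{[i,j]}=d^{(n-1)(j-i+1)}\,\W_1\cdots\W_{j-i}(\pi_{\le i+j-1}).
\label{eq:layers}
\end{equation}

For an interval of sites $I$, let $\Pi_I(X)$ be the average of $h^{\dag\otimes n}Xh^{\otimes n}$ over Haar-random unitaries $h$ on the whole of $I$. By Schur--Weyl duality, $\Pi_I$ is the orthogonal projector onto operators of the form $\sum_\sigma\sigma_I\otimes X_\sigma$, where $\sigma$ runs over the $n!$ permutations of the replicas. We set $Q_I=1-\Pi_I$ and note that
\begin{equation}
Q_I=Q_IQ_J\qquad\text{for }I\subseteq J .
\label{eq:nested}
\end{equation}
If $J$ is a union of supports of gates in layer $s$, we write $\W_s^J$ for the part of $\W_s$ inside $J$. Invariance of the Haar measure shows that $Q_J$ commutes with $\W_s^J$ and with $\W_s$. Finally, $I^{(h)}$ denotes $I$ enlarged by $h$ sites on each side.

The assumptions on $p$ and $\nu$ enter Property~\ref{prop:all} only through the following lemma, which is proven in Appendix~\ref{app:gap}.

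\begin{lemma}
\label{lem:gap}
There is $\eta\in(0,1)$ such that, for every interval $J$ that is a union of supports of gates in layer $s$, and with $J'=J^{(1)}$,
\begin{equation}
\big\|\W_s^{J}\,\W_{s+1}^{J'}\,Q_{J'}\big\|\le\eta .
\end{equation}
\end{lemma}

\subsection{Proof of Property~\ref{prop:all}}
\label{sec:proof1}

Set $k=\lfloor\sqrt x\rfloor$ and divide the $x$ pairs into $N=\lfloor x/k\rfloor$ consecutive \emph{blocks}, each containing between $k$ and $2k$ pairs. For a family $F$ of blocks, let $Q_F=\prod_{B\in F}Q_B$. This projector selects the part of an operator that is orthogonal to the uniform permutations on every block in $F$. We first show that this part is superexponentially small when $F$ contains a finite fraction of the blocks.

\begin{lemma}
\label{lem:blocks}
Let $\gamma=\frac15\log(1/\eta)$. For all large $x$ and every family $F$,
\begin{equation}
\|Q_F\,\W_1\cdots\W_{x-3}\|\le x^{-\gamma k|F|}.
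\end{equation}
\end{lemma}

\begin{proof}
Given an interval $I$, let $J$ be the union of the supports of the gates of layer $s$ that meet $I$. Then $I\subseteq J\subseteq I^{(1)}$, and $Q_J$ commutes with $\W_s$. Equation~\eqref{eq:nested} therefore gives $Q_I\W_s=Q_I\W_sQ_{I^{(1)}}$. By induction,
\begin{equation}
Q_F\W_1\cdots\W_h=Q_F\W_1\cdots\W_h\,Q_{B^{(h)}}\qquad\text{for every }B\in F .
\label{eq:cone}
\end{equation}

Next take intervals $I_1,\dots,I_r$ whose enlargements $I_a^{(2)}$ are disjoint. Let $J_a$ be built from $I_a$ as above, so that $J_a'=J_a^{(1)}\subseteq I_a^{(2)}$. In the product $Q_{I_1}\cdots Q_{I_r}\W_s\W_{s+1}$, the gates of layer $s$ outside the $J_a$ can be moved to the far left. The gates of layer $s+1$ outside the $J'_a$ can be moved to the far right. All of these have norm at most one. What remains is a tensor product of the $r$ maps
\begin{equation}
Q_{I_a}\W_s^{J_a}\W_{s+1}^{J_a'}=Q_{I_a}\W_s^{J_a}\W_{s+1}^{J'_a}Q_{J'_a}.
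\end{equation}
Lemma~\ref{lem:gap} then gives
\begin{equation}
\|Q_{I_1}\cdots Q_{I_r}\W_s\W_{s+1}\|\le\eta^r .
\label{eq:many}
\end{equation}

Now let $z_h=\|Q_F\W_1\cdots\W_h\|$, so that $z_0\le1$. For $j\ge1$, select every $(1+\lceil2j/k\rceil)$-th member of $F$, starting from the first. Successive selected blocks are separated by at least $4j$ sites, so their enlargements $B^{(2j)}$ are disjoint. Their number is at least $k|F|/[2(k+j)]$. We insert their projectors using Eq.~\eqref{eq:cone} with $h=2j-2$, and apply Eq.~\eqref{eq:many} to the next two layers. This yields
\begin{equation}
z_{2j}\le z_{2j-2}\;\eta^{\,k|F|/[2(k+j)]}.
\end{equation}
The lemma follows because, for large $x$,
\begin{equation}
\sum_{j=1}^{\lfloor(x-3)/2\rfloor}\frac1{2(k+j)}=\frac14\log x+O(1)\ge\frac15\log x .
\end{equation}
\end{proof}

The divergence of this harmonic sum is what removes the threshold. However close $\eta$ is to one, a factor $x^{-\gamma}$ per pair eventually beats any fixed dimensional factor per pair. We use this to pass from matrix elements to the operator norm.

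\begin{lemma}
\label{lem:norm}
There is a constant $K'$ such that the following holds for all large $x$. Let $Y$ act on the replicas of the pairs $1,\dots,x$. Suppose that $\pi\otimes Y\otimes\id=\W_1\cdots\W_{x-3}(X)$ for some $X$ with $\|X\|_2\le4d^{nx}$. Then
\begin{equation}
\|Y\|_\infty\le e^{K'x/\log x}\,\|Y\|_{\max}+e^{-x}.
\label{eq:norm}
\end{equation}
\end{lemma}

\begin{proof}
In each block $B$ choose $n$ distinct Bell-basis states, which is possible once $d^{2k}\ge n$. Let $\ket{e_B}$ be their tensor product over the replicas. The vectors $\sigma_B\ket{e_B}$ are distinct elements of the Bell basis. Hence the map
\begin{equation}
P_B(Z)=\sum_{\sigma}\sigma_B\otimes\bra{e_B}\sigma_B^{-1}Z\ket{e_B}
\end{equation}
fixes every operator in the range of $\Pi_B$. Its complement $R_B=1-P_B$ satisfies
\begin{equation}
R_B=R_BQ_B,\qquad \|R_B(Z)\|_\infty\le(n!+1)\|Z\|_\infty .
\label{eq:R}
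\end{equation}
Maps on different blocks commute, and we expand
\begin{equation}
Y=\sum_FY_F,\qquad Y_F=\prod_{B\in F}R_B\prod_{B\notin F}P_B\,(Y).
\end{equation}

We bound $Y_F$ in two ways. First, $\prod_{B\notin F}P_B(Y)$ is a sum of $(n!)^{N-|F|}$ terms. Each term is a product of permutations tensored with a Bell-basis submatrix of $Y$ of dimension at most $d^{4nk|F|}$. The norm of a matrix is at most its dimension times its largest entry, so
\begin{equation}
\|Y_F\|_\infty\le(n!+1)^N\,d^{4nk|F|}\,\|Y\|_{\max}.
\label{eq:few}
\end{equation}
Second, Eq.~\eqref{eq:R} allows us to replace $Y$ by $Q_FY$ in the definition of $Y_F$. This operator acts on a space of dimension $d^{2nx}$, so $\|Q_FY\|_\infty\le d^{nx}\|Q_FY\|_2$. The outer factors $\pi$ and $\id$ do not change $\|\cdot\|_2$, and Lemma~\ref{lem:blocks} gives
\begin{equation}
\|Y_F\|_\infty\le4\,(n!+1)^N\,d^{2nx}\,x^{-\gamma k|F|}.
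\label{eq:lots}
\end{equation}

Let $\beta=(2n\log d+2)/\gamma$. We use Eq.~\eqref{eq:few} when $k|F|\le\beta x/\log x$ and Eq.~\eqref{eq:lots} otherwise. Summing over the $2^N$ families, we find
\begin{equation}
\|Y\|_\infty\le(2\,n!+2)^N\big(d^{4n\beta x/\log x}\,\|Y\|_{\max}+4e^{-2x}\big).
\end{equation}
Since $N=O(\sqrt x)$, this implies Eq.~\eqref{eq:norm}.
\end{proof}

By Eq.~\eqref{eq:layers}, the operator $Y=O_{[1,x]}$ satisfies the hypothesis of Lemma~\ref{lem:norm}. By Eq.~\eqref{eq:max} it has $\|Y\|_{\max}\le1$. Therefore $\|O_{[1,x]}\|_\infty\le2e^{K'x/\log x}$. Substituting in Eq.~\eqref{eq:reduction} gives Eq.~\eqref{eq:moments} and completes the proof of Property~\ref{prop:all}.

\subsection{Proof of Property~\ref{prop:purity}}
\label{sec:proof2}

We now set $n=2$ and define, for $j\ge i+2$,
\begin{equation}
D_{[i,j]}=O_{[i,j]}-O_{[i+1,j]}-O_{[i,j-1]}+O_{[i+1,j-1]}.
\end{equation}
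This is an operator version of the remainder in the recursion of Ref.~\cite{fb}. Summing over $i$ and $j$ gives the telescoping identity
\begin{equation}
O_{[1,x]}=\sum_{i=1}^{x-1}O_{[i,i+1]}-\sum_{i=2}^{x-1}O_{[i,i]}+\sum_{i=1}^{x-2}\sum_{j=i+2}^{x}D_{[i,j]}.
\label{eq:telescope}
\end{equation}
We shall show that, for some constants $K'',\zeta>0$,
\begin{equation}
\|D_{[1,x]}\|_\infty\le K''e^{-\zeta x}.
\label{eq:Ddecay}
\end{equation}
By translation invariance, Eq.~\eqref{eq:telescope} then gives $\|O_{[1,x]}\|_\infty=O(x)$, and Eq.~\eqref{eq:reduction} gives Eq.~\eqref{eq:purity}. The operator $D_{[1,x]}$ satisfies the hypothesis of Lemma~\ref{lem:norm}, again by Eq.~\eqref{eq:layers}. It is therefore enough to prove that $\|D_{[1,x]}\|_{\max}$ decays exponentially, at any positive rate.

Inserting Eq.~\eqref{eq:C} in Eq.~\eqref{eq:element}, we write a Bell-basis element of $O_{[1,x]}$ as
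\begin{equation}
\mathcal E=\E\,\tau\big[X\,(\Lambda^\dag a\Lambda)\,X'\,(\Lambda^\dag a'\Lambda)\big],\qquad
X=M_1\Gamma b\,\Gamma^\dag M_2^\dag,\qquad X'=M_3\Gamma b'\,\Gamma^\dag M_4^\dag .
\label{eq:E}
\end{equation}
The $M_r$ are unitary, and $\Lambda$, $\Gamma$ and $(M_1,\dots,M_4)$ are mutually independent. With superscripts labelling the four Bell states,
\begin{equation}
a=m_1^{(2)\dag}m_1^{(3)},\qquad a'=m_1^{(4)\dag}m_1^{(1)},\qquad
b=m_x^{(1)}m_x^{(2)\dag},\qquad b'=m_x^{(3)}m_x^{(4)\dag}.
\end{equation}
Up to phases, these are Weyl matrices acting on qudit $1$.

Let $\chi_{\rm L}$ be $1$ if $a=a'=\id$ and $0$ otherwise, and define $\chi_{\rm R}$ in the same way from $b,b'$. The operator $O_{[2,x]}$ swaps the replicas of the first pair, so its element vanishes unless $\chi_{\rm L}=1$. When $\chi_{\rm L}=1$, the edge $\Lambda$ and the top gate cancel from Eq.~\eqref{eq:E}, which reduces to the expression for the triangle $[2,x]$. The element of $O_{[2,x]}$ is thus $\chi_{\rm L}\mathcal E$. In the same way, those of $O_{[1,x-1]}$ and $O_{[2,x-1]}$ are $\chi_{\rm R}\mathcal E$ and $\chi_{\rm L}\chi_{\rm R}\mathcal E$. The element of $D_{[1,x]}$ is then $(1-\chi_{\rm L})(1-\chi_{\rm R})\mathcal E$, and we need only consider $\chi_{\rm L}=\chi_{\rm R}=0$.

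In that case a traceless operator travels along each edge of the triangle. The next lemma, proven in Appendix~\ref{app:edge}, describes its effect. We write $\boldsymbol w$ for a tensor product of $x$ Weyl matrices, and $|\boldsymbol w|$ for the number of its first $x-2$ factors that differ from $\id$.

\begin{lemma}
\label{lem:edge}
Let $\Sigma=G_{x-2}\cdots G_1$, where $G_s$ acts on the qudits $(s,s+1)$ and the $G_s$ are independent copies of a gate~\eqref{eq:noise} with $p>0$ and admissible $\nu$. There is $\lambda\in(0,1)$, independent of $x$, such that for every fixed operator $Z$ on the $x$ qudits
\begin{align}
\E\,\big|\langle Z,\Sigma b\Sigma^\dag\rangle\big|^2&\le\lambda^{x-2}\,\|Z\|_2^2,\label{eq:spread}\\
\big\|\E\big[(\Sigma a'\Sigma^\dag)\,Z\,(\Sigma a\Sigma^\dag)\big]\big\|_2^2&\le d^4\sum_{\boldsymbol w}\lambda^{|\boldsymbol w|}\,|\langle\boldsymbol w,Z\rangle|^2 .\label{eq:damp}
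\end{align}
Here $a,a',b$ are Weyl matrices on qudit $1$, with $b\ne\id$ and $(a,a')\ne(\id,\id)$.
\end{lemma}

The lemma applies to both $\Sigma=\Gamma$ and $\Sigma=\Lambda^\dag$, and we take the larger of the two values of $\lambda$. By cyclicity of the trace we may assume that $b$ is the traceless one among $b,b'$. We first average Eq.~\eqref{eq:E} over $\Lambda$. The Cauchy--Schwarz inequality, $\|X'\|_2=1$ and Eq.~\eqref{eq:damp} give
\begin{equation}
|\mathcal E|^2\le d^4\sum_{\boldsymbol w}f_{\boldsymbol w}\,\lambda^{|\boldsymbol w|},\qquad
f_{\boldsymbol w}=\E\,|\langle\boldsymbol w,X\rangle|^2 .
\end{equation}
Since $X$ is unitary, $f$ is a probability distribution. Equation~\eqref{eq:spread} with $Z=M_1^\dag\boldsymbol wM_2$ shows that $f_{\boldsymbol w}\le\lambda^{x-2}$. Thus one edge spreads $X$ over exponentially many strings, while the other damps all strings except the few with small $|\boldsymbol w|$. Quantitatively, for any $\kappa\ge1$, Jensen's inequality gives
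\begin{equation}
\sum_{\boldsymbol w}f_{\boldsymbol w}\lambda^{|\boldsymbol w|}
\le\Big(\sum_{\boldsymbol w}f_{\boldsymbol w}\lambda^{\kappa|\boldsymbol w|}\Big)^{1/\kappa}
\le\Big(d^4\big[\lambda(1+q\lambda^\kappa)\big]^{x-2}\Big)^{1/\kappa}.
\end{equation}
We choose $\kappa$ so large that $\lambda(1+q\lambda^\kappa)<1$. Then $\|D_{[1,x]}\|_{\max}$ decays exponentially, which proves Eqs.~\eqref{eq:Ddecay} and~\eqref{eq:purity}.

It remains to show that the power $t^2$ is optimal. Take a state~\eqref{eq:pair} in which every $R$-th matrix ($R\geq2$) equals a fixed non-unitary $m$, while all the others are unitary. Let $\langle\cdot\rangle$ denote the expectation value in two copies of this state. Then $\langle O_{[i,i]}\rangle=c_i\equiv\tau[(m_i^\dag m_i)^2]$, which equals some $c>1$ for $m_i=m$ and equals $1$ otherwise. By Eqs.~\eqref{eq:C} and~\eqref{eq:element}, a unitary pair at either end of a triangle can be removed without changing $\langle O_{[i,j]}\rangle$. Hence $\langle O_{[i,i+1]}\rangle=c_i+c_{i+1}-1$, and $\langle D_{[i,j]}\rangle=0$ unless $m_i=m_j=m$. If the triangle contains $N_m\ge\lfloor x/R\rfloor$ copies of $m$, Eqs.~\eqref{eq:telescope} and~\eqref{eq:Ddecay} give
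\begin{equation}
\langle O_{[1,x]}\rangle\ge1+N_m\Big(c-1-K''\sum_{r\ge1}e^{-\zeta rR}\Big).
\end{equation}
For large fixed $R$ this grows linearly in $x$, and the same holds at the other boundary. By Eq.~\eqref{eq:factor} the averaged purity is at least a positive constant times $t^2d^{-4t}$. This completes the proof of Property~\ref{prop:purity}.

For the homogeneous states $m_j=m$ studied in Ref.~\cite{fb}, the same two equations give $\langle O_{[1,x]}\rangle=c_0+c_1'x+O(e^{-\zeta x})$ with constants $c_0,c_1'$. The linear bound in Lemma~1 of that work therefore holds for every $p>0$.

\subsection{Circuits without Noise}
\label{sec:clean}

We finally allow arbitrary dual-unitary gates and consider the states~\eqref{eq:pair}. Let $s_{[i,j]}$ be the von Neumann entropy of the left half of $V_{[i,j]}\ket{m_i}\cdots\ket{m_j}$, and set it to zero for an empty interval.

\begin{property}
\label{prop:convex}
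For any dual-unitary gates, any pair-product state and $j>i$,
\begin{equation}
s_{[i,j]}-s_{[i+1,j]}-s_{[i,j-1]}+s_{[i+1,j-1]}\ge0 .
\label{eq:convex}
\end{equation}
Suppose in addition that $m_j=m$ for all $j$ and that the joint law of the gates, possibly deterministic, is invariant under translation by one pair. Then $\bar s_x=\E s_{[1,x]}$ is convex in $x$, $\bar S_A(t)=2\bar s_{2t}$, and
\begin{equation}
\bar v_{\rm E}=\sup_{x\ge1}\frac{\bar s_x-\bar s_{x-1}}{\log d}=\sup_{t\ge1}\frac{\bar S_A(t)}{4t\log d}.
\label{eq:sup}
\end{equation}
\end{property}

In a homogeneous circuit with no randomness, the velocity therefore exists, and every finite-time increment is a lower bound for it. The entanglement either vanishes at all times or grows linearly. Taking $x=1$ shows that $v_{\rm E}\log d$ is at least the entanglement entropy of $\ket m$, which is the value attained by the SWAP circuit.

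Property~\ref{prop:convex} also shows that noise during a finite time suffices to come close to the maximal velocity. Suppose that the first $t_0$ steps are as in Property~\ref{prop:purity}, and that the noise is then either switched off or repeated with period $t_0$. Equations~\eqref{eq:log} and~\eqref{eq:sup} give, for every $m$,
\begin{equation}
\bar v_{\rm E}\ge1-\frac{\log(Kt_0^2)}{4t_0\log d}.
\end{equation}

\begin{proof}[Proof of Property~\ref{prop:convex}]
Consider the state $\rho$ of the triangle $[i,j]$ just before its top gate $G$. Call $b,c$ the input qudits of $G$, $b',c'$ its outputs, and $E$ the qudits to the left of $b$. Keeping only the triangle below each cut, we have
\begin{equation}
S(E)=s_{[i,j-1]},\quad S(Eb)=s_{[i+1,j-1]},\quad S(Ebc)=s_{[i+1,j]},\quad S(Eb')=s_{[i,j]}.
\end{equation}
The channel that applies $G$ and discards $c'$ maps $\rho_{Ebc}$ to $\rho_{Eb'}$. By Eq.~\eqref{eq:du}, it maps $\rho_{Eb}\otimes\id/d$ to $\rho_E\otimes\id/d$. The relative entropy of two states cannot increase under a channel~\cite{lindblad}, so
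\begin{equation}
\log d+S(E)-S(Eb')\le\log d+S(Eb)-S(Ebc).
\end{equation}
This is Eq.~\eqref{eq:convex}. Averaging it shows that $\bar s_x$ is convex, with $\bar s_0=0$. For pair-product states Eq.~\eqref{eq:factor} factorises for every $n$. The non-zero spectrum of $\rho_A(t)$ is thus the product of the Schmidt spectra of the two triangles, and $\bar S_A(t)=2\bar s_{2t}$. Equation~\eqref{eq:sup} follows from convexity.
\end{proof}

The entropy inequality used here is an instance of Petz's strong subadditivity for commuting squares of algebras~\cite{petz,gjl}. Its application extends an observation of Zhou and Harrow~\cite{zhouharrow}, who showed by entropy inequalities that dual-unitary gates preserve a pattern of \emph{maximal} increments.

\section{Discussion}
\label{sec:discussion}

We have shown that a dual-unitary circuit with non-zero entangling power and arbitrarily weak one-site noise entangles every weakly entangled state at the maximal rate. This confirms the expectation of Ref.~\cite{fb} that the threshold~\eqref{eq:threshold} is unnecessary. Since the result includes the min-entropy, even the largest eigenvalue of $\rho_A(t)$ decays as $d^{-4t+o(t)}$.

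For the purity, Eqs.~\eqref{eq:telescope} and~\eqref{eq:Ddecay} give an exact counterpart of the membrane picture~\cite{membrane}. The averaged swap operator is a sum of exponentially localised domain walls, one for each position in the light cone. Each comes with the same factor $d^{-x}$, as expected for a line tension that does not depend on the slope.

Two questions remain open. First, we have not proven $v_{\rm E}=1$ for generic circuits that repeat a single gate with no noise. Property~\ref{prop:convex} shows that their entropy increments increase to a limit, but it does not identify that limit. Any proof must exclude special gates, such as those with scar states~\cite{scars}. Second, the correction $t/\log t$ in Eq.~\eqref{eq:moments} is probably not optimal. We expect it to be logarithmic for every $n$, as it is for $n=2$.

Lemmas~\ref{lem:blocks} and~\ref{lem:norm} use only the brickwork geometry and the contraction in Lemma~\ref{lem:gap}. They may therefore help to establish independence of the initial state in random circuits that are not dual-unitary.

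\appendix

\section{Contraction by two layers}
\label{app:gap}

Both appendices use the following fact. Let $T(\boldsymbol u)$ be contractions on a finite-dimensional Hilbert space that depend real-analytically on $\boldsymbol u\in SU(d)^4$. For admissible $\nu$ and any vector $\psi$,
\begin{equation}
\|\E\,T(\boldsymbol u)\psi\|=\|\psi\|\quad\Longrightarrow\quad T(\boldsymbol u)\psi\ \text{ is the same for all }\boldsymbol u\in SU(d)^4 .
\label{eq:rigid}
\end{equation}
Indeed, the hypothesis gives $\E\|T\psi-\E T\psi\|^2=\E\|T\psi\|^2-\|\psi\|^2\le0$. Thus $T(\boldsymbol u)\psi$ is constant on the support of $\nu$, which contains an open set. By analyticity it is constant on the whole connected group. In particular, a vector whose norm is preserved by the $\nu$-average also has its norm preserved by the Haar average.

We now prove Lemma~\ref{lem:gap}. Consider first a single gate, and let $\Pi$ be the Haar projector on its two sites. We have $W\Pi=\Pi W=\Pi$, and we claim that
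\begin{equation}
\theta\equiv\|W(1-\Pi)\|<1 .
\end{equation}
The argument is the standard one for the universality of entangling gates~\cite{brylinski}. Suppose that $\|W(X)\|_2=\|X\|_2$. By Eq.~\eqref{eq:rigid}, $G^{\dag\otimes n}XG^{\otimes n}$ does not depend on $\boldsymbol u$. Let $H$ be the closed group of all $h\in SU(d^2)$ such that $h^{\otimes n}$ commutes with $X$. It contains every $u_1\otimes u_2$ and every $U(u_3\otimes u_4)U^\dag$.

Let $\mathfrak s$ be the space of traceless $d\times d$ matrices. The complexified Lie algebra of $H$ contains $\mathfrak s\otimes\id$, $\id\otimes\mathfrak s$ and $U(\mathfrak s\otimes\id)U^\dag$. Since $p>0$, it contains a non-zero element of $\mathfrak s\otimes\mathfrak s$. That space is irreducible under $SU(d)\times SU(d)$, so the algebra contains all of it. Hence $H=SU(d^2)$ and $X=\Pi X$. As the space is finite dimensional, $\theta<1$.

Next we use two published results. Theorem~5 of Ref.~\cite{bhh} bounds the gap of the moment operator of local Haar-random circuits. In our notation it says that, on any interval $J'$, the Hamiltonian $\sum_i(1-\Pi_{\{i,i+1\}})$, summed over the bonds of $J'$, has the range of $\Pi_{J'}$ as its kernel and a gap of at least $\Delta(n,d)>0$, independent of $|J'|$. The detectability lemma~\cite{aav} concerns a frustration-free sum of projectors with gap $\Delta$, each of which fails to commute with at most $g$ others. It says that the product of the complementary projectors has norm at most $(1+\Delta/g^2)^{-1/2}$ on the orthogonal complement of the kernel.

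Let $\Pi_{\rm a}$ and $\Pi_{\rm b}$ be the products of the two-site Haar projectors over the gates in $\W_s^J$ and in $\W_{s+1}^{J'}$, respectively. These gates cover all the bonds of $J'$, so
\begin{equation}
\|\Pi_{\rm a}\Pi_{\rm b}Q_{J'}\|\le\mu\equiv(1+\Delta/4)^{-1/2}<1 .
\end{equation}

It remains to compare our layers with the Haar layers. Such comparisons are given in Ref.~\cite{yada}, and we include a short one for completeness. The map $\W_s^J$ commutes with $\Pi_{\rm a}$. It is the identity on the range of $\Pi_{\rm a}$ and has norm at most $\theta$ on the orthogonal complement. The same holds for $\W_{s+1}^{J'}$ and $\Pi_{\rm b}$. Take $X=Q_{J'}X$ with $\|X\|_2=1$, and set $y=\|(1-\Pi_{\rm b})X\|_2$ and $Y=\W_{s+1}^{J'}X$. Then
\begin{equation}
\|Y\|_2^2\le1-(1-\theta^2)y^2,\qquad
\|\Pi_{\rm a}Y\|_2\le\mu+y,\qquad
\|\W_s^JY\|_2^2\le\theta^2+(1-\theta^2)\|\Pi_{\rm a}Y\|_2^2 .
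\end{equation}
If $y\ge(1-\mu)/2$ we use the first inequality. Otherwise we use the other two, together with $(1+\mu)^2+(1-\mu)^2\le4$. In both cases
\begin{equation}
\|\W_s^JY\|_2^2\le1-\tfrac14(1-\theta^2)(1-\mu)^2\equiv\eta^2 ,
\end{equation}
which proves Lemma~\ref{lem:gap}.

\section{Transfer matrices along an edge}
\label{app:edge}

Here we prove Lemma~\ref{lem:edge}. Let $\mathfrak m$ be the space of all $d\times d$ matrices, and expand
\begin{equation}
G(a\otimes\id)G^\dag=\sum_wg_w(a)\otimes w .
\end{equation}
By Eq.~\eqref{eq:du}, only $w\ne\id$ occur when $a\in\mathfrak s$. Conjugating successively by $G_1,\dots,G_{x-2}$ gives
\begin{equation}
\Sigma a\Sigma^\dag=\sum_{w_1,\dots,w_{x-2}}g^{(1)}_{w_1}(a)\otimes g^{(2)}_{w_2}(w_1)\otimes\cdots\otimes g^{(x-2)}_{w_{x-2}}(w_{x-3})\otimes w_{x-2}\otimes\id .
\label{eq:mpo}
\end{equation}

To prove Eq.~\eqref{eq:spread}, consider the isometry $\mathcal J_G:\mathfrak s\to\mathfrak m\otimes\mathfrak s$ given by $a\mapsto G(a\otimes\id)G^\dag$. The projector $\mathcal J_G\mathcal J_G^\dag$ has rank $q$. By Eq.~\eqref{eq:p}, its traces over the subspaces $\id\otimes\mathfrak s$ and $\mathfrak s\otimes\mathfrak s$ are $q(1-p)$ and $qp$. By Schur's lemma, its Haar average equals $1-p$ on the first subspace and $p/q$ on the second. Both numbers are below one, so Eq.~\eqref{eq:rigid} gives
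\begin{equation}
\lambda_1\equiv\|\E\,\mathcal J_G\mathcal J_G^\dag\|<1 .
\end{equation}
After $s$ gates, $b$ has become a unit vector $b_s\in\mathfrak m^{\otimes s}\otimes\mathfrak s$. Let $\Omega_s=\E\,\ket{b_s}\bra{b_s}$. Then $\Omega_0\le1$ and, by independence of the gates,
\begin{equation}
\Omega_{s+1}=\E\,(1\otimes\mathcal J_G)\,\Omega_s\,(1\otimes\mathcal J_G)^\dag\le\|\Omega_s\|\;1\otimes\E\,\mathcal J_G\mathcal J_G^\dag .
\end{equation}
Hence $\|\Omega_{x-2}\|\le\lambda_1^{x-2}$, which is Eq.~\eqref{eq:spread}.

To prove Eq.~\eqref{eq:damp}, define a linear map on $\mathfrak m^{\otimes3}$ by
\begin{equation}
T_G(a'\otimes a\otimes z)=\sum_{w',w}w'\otimes w\otimes g_{w'}(a')\,z\,g_w(a).
\end{equation}
Applying Eq.~\eqref{eq:du} to $a_1^\dag a_2$ and to $a_2a_1^\dag$ gives
\begin{equation}
\sum_wg_w(a_1)^\dag g_w(a_2)=\sum_wg_w(a_2)\,g_w(a_1)^\dag=\langle a_1,a_2\rangle\,\id .
\label{eq:kraus}
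\end{equation}
These identities show that $T_G$ preserves inner products. Let $\mathfrak b$ be the orthogonal complement of $\id\otimes\id$ in $\mathfrak m\otimes\mathfrak m$. The map $T_G$ leaves $\mathfrak b\otimes\mathfrak m$ invariant, and we restrict it to that space.

We compute the Haar average of $T_G$. The averages over $u_3$ and $u_2$ project the input and the output in $\mathfrak b$ onto $\omega=q^{-1/2}\sum_{w\ne\id}w\otimes w^\dag$, which spans the conjugation-invariant vectors of $\mathfrak b$. They leave $\ket\omega\bra\omega\otimes\mathcal N$, where
\begin{equation}
\mathcal N(z)=\frac1q\sum_{v,w\ne\id}g_w(v)\,z\,g_w(v)^\dag
\end{equation}
and the $g_w$ are those of $U$. By Eq.~\eqref{eq:kraus}, $\mathcal N$ is unital and trace preserving. By Eq.~\eqref{eq:p}, its trace as a linear map is $q^{-1}\sum_{v,w\neq\id}|\tr g_w(v)|^2=d^2(1-p)$. The average over $u_1$ therefore turns $\mathcal N$ into the map that fixes $\id$ and multiplies $\mathfrak s$ by
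\begin{equation}
\frac{d^2(1-p)-1}{q}\in\Big[-\frac1q,\,1\Big).
\end{equation}
Thus the Haar average preserves the norm only of multiples of $\omega\otimes\id$.

Let $\bar T=\E\,T_G$ be the average with respect to $\nu$. By Eq.~\eqref{eq:rigid}, the kernel of the positive map $1-\bar T^\dag\bar T$ is orthogonal to $\mathfrak b\otimes\mathfrak s$. There is then $\lambda_2\in(0,1)$ such that
\begin{equation}
\bar T^\dag\bar T\le1_{\mathfrak b}\otimes\Theta ,
\label{eq:theta}
\end{equation}
where $\Theta$ fixes $\id$ and multiplies $\mathfrak s$ by $\lambda_2$.

Let $\bar T_s$ act on $\mathfrak b$ and on the $s$-th tensor factor of $Z$, and set
\begin{equation}
\psi=\bar T_{x-2}\cdots\bar T_1\,(a'\otimes a\otimes Z)=\sum_{w',w}w'\otimes w\otimes Z_{w'w}.
\end{equation}
By Eq.~\eqref{eq:mpo} and independence, the average in Eq.~\eqref{eq:damp} equals $\sum_{w',w}w'Z_{w'w}w$, with $w',w$ acting on qudit $x-1$. This sum has at most $d^4$ terms, so its squared norm is at most $d^4\|\psi\|_2^2$. The map $\Theta_s$ on the $s$-th factor commutes with $\bar T_r$ for $r\ne s$. Applying Eq.~\eqref{eq:theta} for $s=x-2,\dots,1$ in turn, we find
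\begin{equation}
\|\psi\|_2^2\le\langle Z,\Theta_1\cdots\Theta_{x-2}Z\rangle=\sum_{\boldsymbol w}\lambda_2^{|\boldsymbol w|}\,|\langle\boldsymbol w,Z\rangle|^2 .
\end{equation}
This proves Eq.~\eqref{eq:damp}, and Lemma~\ref{lem:edge} holds with $\lambda=\max(\lambda_1,\lambda_2)$.

\end{document}
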